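# Sharp Gaussian and nearly sharp bootstrap approximations for high-dimensional U-statistics under minimal moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-degenerate U-statistics in $\mathbb R^d$ on hyperrectangles, with arbitrary covariance. We find the exact order of the error caused by the nonlinear part of the statistic, assuming only that this part is integrable. This gives matching upper and lower bounds for the Gaussian approximation when the kernel has $r>4/3$ moments, so its variance may be infinite. For the empirical, reweighted and jackknife multiplier bootstraps we obtain the same rates up to a factor $\log^{5/2}n$. With bounded or sub-exponential kernels, all three bootstraps are valid when $\log d\le n^c$ for any $c<1/3$, and no procedure is uniformly valid for $c\ge1/3$. The bootstrap results rest on a new Gaussian comparison inequality.

## 1. Introduction

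Let $X_1,\dots,X_n$ be iid, and let $h$ be a symmetric integrable kernel with values in $\mathbb R^d$ and mean $\theta$. Put
$$U_n=\frac1{n(n-1)}\sum_{i\ne l}h(X_i,X_l),\qquad T_n=\frac{\sqrt n}{2}(U_n-\theta).$$
With $g(x)=\mathbb Eh(x,X_2)-\theta$ and the canonical kernel $f(x,y)=h(x,y)-\theta-g(x)-g(y)$, Hoeffding's decomposition reads
$$T_n=S_n+R_n,\qquad S_n=\frac1{\sqrt n}\sum_ig(X_i),\qquad R_n=\frac1{2\sqrt n(n-1)}\sum_{i\ne l}f(X_i,X_l).$$
Let $Y\sim N(0,\Gamma)$ with $\Gamma=\operatorname{Cov}g(X_1)$. We measure errors by
$$\rho(V,W)=\sup_A|\mathbb P(V\in A)-\mathbb P(W\in A)|,$$
where $A$ ranges over the hyperrectangles of $\mathbb R^d$.

For kernels with sub-exponential scale $B_n$, Chen [3, Theorem 2.1] proved $\rho(T_n,Y)\le C\{B_n^2\log^7(nd)/n\}^{1/6}$, under a variance lower bound and a moment condition. He also gave a version for kernels whose largest coordinate has $q\ge4$ moments. He obtained corresponding bounds for three bootstraps, which are therefore valid for $\log d\le n^c$ with $c<1/7$. We ask two questions: *how many moments does the kernel need, and how large can the dimension be?*

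Our first contribution is a sharp form of Chen's Gaussian approximation. Bounding $R_n$ by smoothing or by Markov's inequality costs the square root of $\sqrt{\log d}\,\mathbb E|R_n|_\infty$. We show that the true cost is $\mathbb E[1\wedge\sqrt{\log d}\,|R_n|_\infty]$, and that this order is attained for every canonical kernel. We deduce the exact worst-case rate under separate moment conditions on $g$ and $h$, and the admissible range of dimensions.

Our second contribution is that these rates survive, up to a power of $\log n$, when the unknown $\Gamma$ is replaced by the bootstrap. The difficulty is that the worst hyperrectangle may depend on the data. We handle it with a deterministic comparison of Gaussian laws, stated in terms of the distance between their covariance ellipsoids.

*Relation to the existing literature.* For sums with unrestricted covariance, the rate $n^{-1/6}$ of [6] was improved to $\{\log^5(nd)/n\}^{1/4}$ in [7], which also treats the bootstrap. Gao and Zhang [11] reached $n^{-1/3}$ up to logarithms. Lopes and Masini [17] and Chernozhukov, Chetverikov, Kato and Koike [8] reached $n^{-1/2}$ up to logarithms. He and Cheng [12] proved the optimal Gaussian bound for sums, which we use as an input. For additive kernels, our Theorem 2.2 is essentially contained in [8, 12].

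For U-statistics, [4] retains the exponent $1/6$, while [14] obtains $1/4$ and also covers degenerate kernels. Both require fourth moments.

Lopes and Masini also give Gaussian comparison and bootstrap results for sums, but their Gaussian bound for bounded data already carries $(\log d)^{5/2}$. We know of no earlier bootstrap bound, even for sums, that covers every $c<1/3$ uniformly over hyperrectangles with unrestricted covariance.

*Notation.* Throughout, $n\ge4$, $d\ge3$ and
$$L=\log d.$$
Constants $c,C>0$ are absolute unless a subscript shows otherwise. We write $|\cdot|_1,|\cdot|,|\cdot|_\infty$ for vector norms, and $\|\cdot\|_q,\|\cdot\|_{\psi_1}$ for the Lebesgue and sub-exponential norms of a random variable. For a covariance matrix $\Sigma$, put $|v|_\Sigma=(v^\top\Sigma v)^{1/2}$. Inequalities between vectors are coordinatewise.

## 2. Gaussian approximation

We always assume non-degeneracy:

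**(M)** $\ 1\le\mathbb Eg_j^2(X_1)<\infty$ for all $j$.

Any other positive lower bound reduces to this one by scaling. Define
$$w=\mathbb E\max_j\frac{|Y_j|}{\Gamma_{jj}^{1/2}}\le C\sqrt L,\qquad \varrho_n=\max\{\rho(S_k,Y):k=\lfloor n/3\rfloor,\lceil n/3\rceil\}.$$

**Theorem 2.1 (Main result I: the cost of the nonlinear part).**

(i) *Under (M),*
$$\rho(T_n,Y)\le17\varrho_n+C\,\mathbb E\big[1\wedge w|R_n|_\infty\big].$$

(ii) *Let $f$ be any canonical kernel in $\mathbb R^d$. There is a kernel in dimension $2d^2$ that satisfies (M), has $\varrho_n=0$, has canonical coordinates $\pm f_k$, and obeys*
$$\rho(T_n,Y)\ge c\,\mathbb E\big[1\wedge\sqrt L\,|R_n|_\infty\big].$$

Part (i) has no explicit dependence on $d$, and it transfers any hyperrectangle bound for iid sums to U-statistics. To state explicit rates, let $B_n,H_n\ge1$. Each of the following conditions comes with its own rate $\varpi_n$.

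**(P)** For some $q\in(2,\infty]$ and $r\in(4/3,2]$, we have $\big\||g(X_1)|_\infty\big\|_q\le B_n$ and $\big\||h(X_1,X_2)|_\infty\big\|_r\le H_n$. Here
$$\varpi_n=B_nL\Big(\frac Ln\Big)^{\frac12-\frac1q}+H_nL\Big(\frac Ln\Big)^{\frac32-\frac2r}.\tag{2.1}$$

**(E)** $\|h_j(X_1,X_2)\|_{\psi_1}\le B_n$ for all $j$. Here $\varpi_n=B_nL^{3/2}(\log n)/\sqrt n$.

**(B)** $|h|_\infty\le B_n$. Here $\varpi_n=B_nL^{3/2}/\sqrt n$.

**Theorem 2.2 (Main result II: rates under minimal moments).** *Under (M) and any one of (P), (E), (B), we have $\rho(T_n,Y)\le C\varpi_n$.*

**Theorem 2.3 (Sharpness).** *There is an absolute constant $C_0$ with the following property. Fix one of (P), (E), (B), with $d,B_n,H_n\ge C_0$ and $\varpi_n\le1$. Then some kernel and data distribution satisfy (M) and that condition, and have $\rho(T_n,Y)\ge c\varpi_n$.*

**Corollary 2.4 (Admissible dimensions).**

(i) *Fix $q,r$ and constants $B_n=B\ge C_0$, $H_n=H\ge C_0$. Then $\rho(T_n,Y)\to0$ uniformly under (M) and (P) if and only if*
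$$\log d=o(n^{c_*}),\qquad c_*=\min\Big\{\frac{q-2}{3q-2},\frac{3r-4}{5r-4}\Big\}.$$
*The first fraction is read as $1/3$ when $q=\infty$.*

(ii) *Fix $q\in(2,\infty)$, $r\in(4/3,q]$, $B\ge4$ and $a>0$, and let $d=\lceil n^a\rceil$. Assume (M) and only the coordinatewise bounds $\|g_j\|_q\le B$, $\|h_j\|_r\le B$. Put*
$$a_*=\min\{q/2-1,\ 3r/2-2,\ r-1\}.$$
*Then $\rho(T_n,Y)\to0$ uniformly if $a<a_*$, and uniform convergence fails if $a>a_*$.*

*Remark 1 (Comparison with [3]).* Condition (E) is Chen's (E.1), and our rate is at most the cube of his. His (E.2) implies (P) with $r=2$, up to a factor two in $B_n$. Theorem 2.2 therefore contains both parts of his Theorem 2.1, without his moment condition (M.2). In Corollary 2.4(ii), the exponent $q/2-1$ is known for sums [15]. The other two exponents come from the canonical part.

*Remark 2 (Comparison with one dimension).* For $d=1$, a kernel moment of order $4/3$ gives the central limit theorem [16]. A kernel moment of order $5/3$, with a third moment of $g$, gives the rate $n^{-1/2}$ [10]. Theorem 2.3 shows that the second statement fails, as a uniform bound over arbitrary covariances, in every fixed dimension $d\ge C_0$. There the rate $n^{-1/2}$ requires $r=2$.

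## 3. Bootstrap approximations

### 3.1. A Gaussian comparison inequality

For covariance matrices $\Sigma_0,\Sigma_1$, define
$$\mathsf d(\Sigma_0,\Sigma_1)=\sup_{|v|_1\le1}\big||v|_{\Sigma_0}-|v|_{\Sigma_1}\big|.$$
This is the Hausdorff distance, in the maximum norm, between the two covariance ellipsoids.

**Theorem 3.1.** *Let $Y_i\sim N(0,\Sigma_i)$ in $\mathbb R^d$, and suppose that all diagonal entries of $\Sigma_0$ are at least one. If $\mathsf d(\Sigma_0,\Sigma_1)\le\epsilon$ for some $\epsilon\in(0,1]$, then*
$$\rho(Y_0,Y_1)\le C\epsilon L\log(e/\epsilon).$$

The comparison inequality of [7] has order $L\sqrt\Delta$, where $\Delta$ is the largest entrywise difference of the two matrices. We always have $\mathsf d\le\sqrt\Delta$. For a sample covariance matrix of bounded vectors, $\sqrt\Delta$ can have order $(L/n)^{1/4}$, whereas $\mathsf d$ is at most $(L/n)^{1/2}$ times a power of $\log n$.

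### 3.2. The three bootstraps

Let $e_1,\dots,e_n$ be iid standard normal variables, independent of the data. Let $X_1^*,\dots,X_n^*$ be drawn independently from the empirical distribution. The jackknife multiplier, centered reweighted and empirical bootstraps of [3] are
$$T_n^\sharp=\frac1{\sqrt n}\sum_ie_i\Big\{\frac1{n-1}\sum_{l\ne i}h(X_i,X_l)-U_n\Big\},$$
$$T_n^\flat=T_n^\sharp+\frac1{2\sqrt n(n-1)}\sum_{i\ne l}e_ie_l\,h(X_i,X_l),$$
$$T_n^*=\frac{\sqrt n}2\Big\{\frac1{n(n-1)}\sum_{i\ne l}h(X_i^*,X_l^*)-\frac1{n^2}\sum_{i,l}h(X_i,X_l)\Big\}.$$
Let $T_n^\natural$ be any of them, and put
$$\rho^B=\sup_A\big|\mathbb P(T_n\in A)-\mathbb P(T_n^\natural\in A\mid X_1,\dots,X_n)\big|.$$
For $T_n^*$ only, we assume as in [3] that $h(X_1,X_1)$ satisfies the same moment bound as $h(X_1,X_2)$.

**Theorem 3.2 (Main result III: bootstrap rates).** *Assume (M).*

(i) *Under (P), $\mathbb E\rho^B\le C\varpi_n\log^{5/2}n$.*

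(ii) *Under (E) or (B), for every $K\ge1$, with probability at least $1-(nd)^{-K}$,*
$$\rho^B\le C_K\varpi_n\log^{5/2}n.$$

**Theorem 3.3 (A lower bound for all procedures).** *Fix (E) or (B), with $d,B_n\ge C_0$ and $\varpi_n\le1$. There is a kernel with the following property. For every estimator $\widehat Q$ of the law of $T_n$, some data distribution satisfying (M) and the chosen condition has*
$$\mathbb P\Big(\sup_A|\widehat Q(A)-\mathbb P(T_n\in A)|\ge c\varpi_n\Big)\ge\frac13.$$

Thus the powers of $n$, $B_n$ and $\log d$ in Theorem 3.2(ii) are optimal. We have not determined whether the factor $\log^{5/2}n$ can be removed.

## 4. Statistical applications

Let $\hat a(\alpha)$ be the conditional $\alpha$-quantile of $|T_n^\natural|_\infty$.

**Corollary 4.1.** *Under the assumptions of Theorem 3.2(ii),*
$$\sup_{0<\alpha<1}\big|\mathbb P(|T_n|_\infty\le\hat a(\alpha))-\alpha\big|\le C\varpi_n\log^{5/2}n.$$

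Kendall's kernel satisfies (B), and the covariance kernel of data with sub-Gaussian coordinates satisfies (E). Under non-degeneracy and a fixed tail scale, the simultaneous tests for $p\times p$ matrices in [3, Section 4.2] are therefore valid for $\log p\le n^c$ with any $c<1/3$.

For an example with infinite variance, take $h_j(x,y)=|x_j-y_j|^{-s}$ with $1/2\le s<3/4$. Suppose the marginal densities are uniformly bounded. Then (P) holds with $q=\infty$, $B_n=O(1)$ and $H_n=O(d^{1/r})$, for every $r\in(4/3,1/s)$. Under non-degeneracy, $Y$, $T_n^\sharp$ and $T_n^\flat$ are all valid approximations when $d\le n^a$ with $a<3/(2s)-2$.

## 5. Proof of the main results

We use two results from [12].

First, let $Z$ be a centered Gaussian vector with standard deviations $\sigma_j\ge\sigma>0$, and put $w_Z=\mathbb E\max_j|Z_j|/\sigma_j$. By [12, Lemma 3.1], a refinement of Nazarov's inequality [18],
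$$\mathbb P(Z\le y+s\mathbf 1)-\mathbb P(Z\le y-s\mathbf 1)\le Cw_Zs/\sigma\qquad\text{for all }y\text{ and }s\ge0.\tag{5.1}$$

Second, let $V$ be a sum of independent centered vectors in $\mathbb R^d$, each bounded by $\delta$ in maximum norm. Suppose all coordinates of $V$ have variance at least $\sigma^2$. By [12, Theorem 1.1],
$$\rho\big(V,N(0,\operatorname{Cov}V)\big)\le C\delta L^{3/2}/\sigma.\tag{5.2}$$

Replacing $V$ by $(V,-V)$ turns hyperrectangles into orthants $\{V\le y\}$. By taking limits, it suffices to consider finite $y$.

### 5.1. Three auxiliary inequalities

The first lemma is a randomized concentration inequality in the spirit of Chen and Shao [2].

**Lemma 5.1.** *Let $\zeta_1,\zeta_2,\zeta_3$ be independent, and let $V=\sum_bV_b(\zeta_b)$. Let $R$ be a finite sum of random vectors, each depending on at most two of the $\zeta_b$. Let $Z$ be centered Gaussian with all variances at least $1/16$. Suppose that $\rho(V_b,\sqrt{a_b}Z)\le\varrho$, where $a_b\ge1/5$ and $\sum_ba_b=1$. Then*
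$$\rho(V+R,Z)\le17\varrho+C\,\mathbb E[1\wedge w_Z|R|_\infty].$$

*Proof.* Replacing the three summands one at a time gives $\rho(V,Z)\le3\varrho$. Pass to orthants and put $M=\max_j(V_j-y_j)$. The events $\{V+R\le y\}$ and $\{V\le y\}$ differ only if $-|R|_\infty<M\le|R|_\infty$.

Take independent copies $\zeta_b'$. For $I\subset\{1,2,3\}$, let $R^I$ be $R$ with $\zeta_b$ replaced by $\zeta_b'$ for all $b\in I$. Every term of $R$ omits a block, so
$$\sum_I(-1)^{|I|}R^I=0.$$
Hence $|R|_\infty\le7\max_{I\ne\emptyset}|R^I|_\infty$. The two events therefore differ with probability at most
$$\sum_{I\ne\emptyset}\mathbb P\big(-7|R^I|_\infty<M\le7|R^I|_\infty\big).$$

Fix $I$ and choose $b\in I$. Condition on all variables except $\zeta_b$, which fixes $R^I$ and $V-V_b$. By the hypothesis and (5.1), the conditional probability is at most $2\varrho+C(1\wedge w_Z|R^I|_\infty)$. Each $R^I$ has the law of $R$, and there are seven terms. ∎

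Suppose that $Z$ is a linear function of a standard Gaussian vector $e$, with variances at least $1/16$, and that $R$ is a polynomial of degree at most two in $e$. Write $e=(\zeta_1+\zeta_2+\zeta_3)/\sqrt3$ with independent standard Gaussian $\zeta_b$. Lemma 5.1 applies with $\varrho=0$ and gives
$$\rho(Z+R,Z)\le C\sqrt L\,\mathbb E|R|_\infty.\tag{5.3}$$

The next lemma is the standard martingale type inequality for the maximum norm.

**Lemma 5.2.** *Let $1\le r\le2$. For martingale differences $D_i$ in $\mathbb R^d$, and for canonical kernels $f_{il}$ of independent variables $\zeta_i$,*
$$\mathbb E\Big|\sum_iD_i\Big|_\infty^r\le CL^{r-1}\sum_i\mathbb E|D_i|_\infty^r,\qquad
\mathbb E\Big|\sum_{i<l}f_{il}(\zeta_i,\zeta_l)\Big|_\infty^r\le CL^{2r-2}\sum_{i<l}\mathbb E|f_{il}|_\infty^r.$$

*Proof.* Let $\|\cdot\|$ be the $\ell_p$ norm with $p=2L$. It lies between $|\cdot|_\infty$ and $\sqrt e\,|\cdot|_\infty$. Let $x^*$ be the norming functional of $x$, with $0^*=0$. Smoothness of $\ell_p$ (see [19]) gives
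$$\|x+y\|^2\le\|x\|^2+2\|x\|x^*(y)+p\|y\|^2.$$
It follows that
$$\|x+y\|^r\le\|x\|^r+r\|x\|^{r-1}x^*(y)+6p^{r-1}\|y\|^r.$$
Indeed, if $\|x\|\ge p\|y\|$, use the concavity of $t^{r/2}$. Otherwise use the mean value theorem and $|x^*(y)|\le\|y\|$.

Apply this inequality to successive partial sums. The linear terms have mean zero, which proves the first claim. For the second, apply the first claim in $l$, and then in $i$ conditionally on $\zeta_l$. ∎

In particular, for $1\le r\le2$,
$$\sqrt L\,\mathbb E|R_n|_\infty\le C\big\||h|_\infty\big\|_r\,L(L/n)^{3/2-2/r}.\tag{5.4}$$

The third lemma is a localized form of the restricted isometry estimate of Rudelson and Vershynin [20], and the proof uses their argument.

**Lemma 5.3.** *Let $\xi_1,\dots,\xi_n$ be iid and centered, with covariance $\Sigma$ and $|\xi_i|_\infty\le\tau$. Let $\widehat\Sigma=n^{-1}\sum_i(\xi_i-\bar\xi)(\xi_i-\bar\xi)^\top$. With probability at least $1-(nd)^{-K}$,*
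$$\mathsf d(\widehat\Sigma,\Sigma)\le C_K\tau\sqrt{L\log^3n/n}.$$

*Proof.* Take $\tau=1$ and put $\epsilon_0=\sqrt{L\log^3n/n}$. We may assume $\epsilon_0\le1$.

The set $\mathcal T=\{(v^\top\xi_i)_{i\le n}:|v|_1\le1\}$ is the convex hull of $2d$ points of $[-1,1]^n$. By sampling from a convex combination and using Hoeffding's inequality, each point of $\mathcal T$ is within $C\sqrt{\log n/k}$ in maximum norm of an average of $k$ of these points. This is Maurey's method. Together with a grid bound, it shows that the covering numbers satisfy
$$\log N(\mathcal T,|\cdot|_\infty,u)\le\min\{Cu^{-2}L\log n,\ n\log(3/u)\},\qquad 0<u\le1.$$
Splitting at $u=1/n$ gives $\int_0^1\sqrt{\log N}\,du\le C\sqrt n\,\epsilon_0$.

For $s\ge\epsilon_0$, let
$$Z_s=\sup\Big\{\Big|\frac1n\sum_i(v^\top\xi_i)^2-|v|_\Sigma^2\Big|:\ |v|_1\le1,\ |v|_\Sigma\le s\Big\}.$$
If $a,b\in\mathcal T$ correspond to two such vectors $v$, then
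$$\frac1n\Big\{\sum_i(a_i^2-b_i^2)^2\Big\}^{1/2}\le\frac2{\sqrt n}(s^2+Z_s)^{1/2}|a-b|_\infty.$$
Symmetrization and Dudley's entropy bound give $\mathbb EZ_s\le C\epsilon_0(s^2+\mathbb EZ_s)^{1/2}$. Hence $\mathbb EZ_s\le C\epsilon_0s$.

The variables $(v^\top\xi_i)^2$ lie in $[0,1]$ and have variance at most $s^2$. Talagrand's inequality, in the form of [1], gives with probability at least $1-e^{-u}$
$$Z_s\le C\big(\mathbb EZ_s+s\sqrt{u/n}+u/n\big).$$
Take $u=(K+3)\log(nd)$ and a union bound over the at most $n$ values $s=2^i\epsilon_0\le2$, $i\ge0$. We obtain, simultaneously for all $|v|_1\le1$,
$$\Big|\frac1n\sum_i(v^\top\xi_i)^2-|v|_\Sigma^2\Big|\le C_K\epsilon_0(|v|_\Sigma+\epsilon_0).$$
So the square roots of the two terms differ by at most $C_K\epsilon_0$. Centering changes the empirical square root by at most $|\bar\xi|_\infty$. By Hoeffding's inequality this is at most $C_K\epsilon_0$, outside an event of probability $(nd)^{-K-1}$. ∎

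### 5.2. Proof of results in Section 2

The lower bounds use one observation. Let $G$ be the maximum of $m\ge3$ independent standard normal variables, and let $t_m\asymp\sqrt{\log m}$ be its median. For any $W\ge0$ independent of $G$,
$$c\,\mathbb E[1\wedge\sqrt{\log m}\,W]\le\tfrac12-\mathbb P(G+W\le t_m)\le C\,\mathbb E[1\wedge\sqrt{\log m}\,W].\tag{5.5}$$
The upper bound follows from (5.1). For the lower bound, let $\Phi$ be the normal distribution function. The function $m\log\Phi$ is concave, and its derivative at $t_m$ is at least $mt_m\{1-\Phi(t_m)\}\ge t_m/2$. Thus $\mathbb P(G\le t_m-u)\le\frac12e^{-ut_m/2}$ for $u\ge0$.

*Proof of Theorem 2.1.* For (i), split the sample into three blocks of sizes $\lfloor n/3\rfloor$ or $\lceil n/3\rceil$ and apply Lemma 5.1.

For (ii), attach to each observation an independent $\gamma\sim N(0,I_d)$. Use the kernel with coordinates $\gamma_j+\gamma_j'\pm f_k(x,x')$, where $j,k\le d$. Its linear part is exactly Gaussian. The largest coordinate of $T_n$ is $G+|R_n|_\infty$, with independent terms and $m=d$. Apply (5.5). ∎

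*Proof of Theorem 2.2.* We may assume that $\varpi_n$ is below a small absolute constant, which implies $L\le n$. In each case we find $\tau\ge1$ and a centered function $g'$ with $|g'|_\infty\le2\tau$ such that, with $S_n'=n^{-1/2}\sum_ig'(X_i)$,
$$\frac{\tau L^{3/2}}{\sqrt n}+L\max_j\|g_j-g_j'\|_2+\sqrt L\,\mathbb E|T_n-S_n'|_\infty\le C\varpi_n.\tag{5.6}$$

Suppose (5.6) holds. Then all variances of $g'$ are at least $1/4$. Let $(Y',Y'')$ be centered Gaussian with the covariance of $(g',g-g')$. Lemma 5.1 and (5.2) give
$$\rho(T_n,Y')\le C\varpi_n.\tag{5.7}$$
Also $\mathbb E|Y''|_\infty\le C\sqrt L\max_j\|g_j-g_j'\|_2$, so (5.3) gives $\rho(Y'+Y'',Y')\le C\varpi_n$. Since $Y'+Y''$ has the law of $Y$, it remains to prove (5.6).

**Case (P).** Put $\tau=B_n(n/L)^{1/q}$, and let $g'$ be $g\mathbf 1\{|g|_\infty\le\tau\}$ minus its mean. The moment bound gives
$$\big\||g-g'|_\infty\big\|_2\le2B_n(L/n)^{1/2-1/q}=2\tau\sqrt{L/n}.\tag{5.8}$$
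Lemma 5.2 with exponent two gives $\mathbb E|S_n-S_n'|_\infty\le C\tau L/\sqrt n$. Together with (5.4), this proves (5.6).

**Case (B).** Take $\tau=B_n$ and $g'=g$, and use (5.4) with $r=2$.

**Case (E).** Put $\tau=4B_n\log n$, $h_j'=h_j\mathbf 1\{|h_j|\le\tau\}$ and $h''=h-h'$. Let $g'$ be the centered projection of $h'$. We have
$$\mathbb E\exp\{|h_j''|/(2B_n)\}\le1+2e^{-\tau/(2B_n)}=1+2n^{-2}.$$
In particular $\|g_j-g_j'\|_2\le\|h_j''\|_2\le4B_n/n$.

Let $\Xi_j=n^{-1}\sum_{i\ne l}|h_j''(X_i,X_l)|$. A U-statistic of order two is an average, over permutations, of means of $\lfloor n/2\rfloor$ iid terms [13]. Jensen's inequality therefore gives
$$\mathbb E\exp\{\Xi_j/(4B_n)\}\le(1+2n^{-2})^{n/2}\le2.\tag{5.9}$$
Hence $\mathbb E\max_j\Xi_j\le CB_nL$, and so $\mathbb E|T_n(h'')|_\infty\le CB_nL/\sqrt n$. Finally $T_n-S_n'=R_n(h')+T_n(h'')$, and (5.4) with $r=2$ bounds the first term. ∎

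*Proof of Theorem 2.3.* Related constructions for sums appear in [8]. Put $m=\lfloor d^{1/3}\rfloor-1\ge d^{1/4}$ and $\pi_n=\kappa L/n$, where $\kappa\le1/16$ is a small absolute constant. We choose $\kappa$ first and $C_0$ afterwards.

An observation consists of independent uniform signs $\varepsilon_1,\dots,\varepsilon_m,\varepsilon_1',\dots,\varepsilon_m'$ and an independent Bernoulli$(\pi_n)$ variable $\chi$. Put $\psi_k=\chi\varepsilon_k'$ and $\psi_0=0$. The kernels below are indexed by $1\le j\le m$ and $0\le k\le m$, and we repeat coordinates to reach dimension $d$. They satisfy (M).

For both kernels, the largest coordinate of $T_n$ has the form
$$\max_j\frac1{\sqrt n}\sum_i\varepsilon_j(X_i)+W,$$
where $W\ge0$ is independent of the first term. By (5.2), replacing the first term by $G$ changes the distribution function by at most $CL^{3/2}/\sqrt n$.

Let $N=\sum_i\chi(X_i)$. Let $\mathcal E$ be the event that $\kappa L/2\le N\le2\kappa L$ and $\sum_i\psi_k(X_i)=N$ for some $k$. Chebyshev's inequality and $m2^{-2\kappa L}\ge d^{1/8}$ give $\mathbb P(\mathcal E)\ge1/2$ when $C_0$ is large.

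**The linear term.** Take $h(x,y)=g(x)+g(y)$ with $g_{jk}=\varepsilon_j+A\psi_k$, where
$$A=\tfrac12B_n(n/L)^{1/q},\qquad A=\tfrac16B_n\log n,\qquad A=\tfrac14B_n\tag{5.10}$$
under (P), (E), (B), respectively. Put $u=AL^{3/2}/\sqrt n\le1$. Up to an absolute factor, $u$ is $\varpi_n$ under (E) or (B), and is the first term of (2.1) under (P).

Condition (B) is immediate. Condition (P) holds because $\||g|_\infty\|_q\le1+A\pi_n^{1/q}\le B_n$ and $\||h|_\infty\|_2\le2+2A\sqrt{\pi_n}\le4$. Condition (E) holds because $L^3\le n$ gives $\|\psi_k\|_{\psi_1}\le1/\log(1/\pi_n)\le3/(2\log n)$.

Here $W\le AN/\sqrt n$, so $\sqrt L\,\mathbb EW\le\kappa u$. The largest coordinate of $Y$ is $G+W'$, where $W'=A\sqrt{\pi_n}\max(G',0)$ and $G'$ is an independent copy of $G$. With probability at least $1/2$ we have $\sqrt L\,W'\ge c\sqrt\kappa\,u$. By (5.5),
$$\rho(T_n,Y)\ge(c\sqrt\kappa-C\kappa)u-CL^{3/2}/\sqrt n.$$
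Fix $\kappa$ so that the coefficient of $u$ is positive. Since $u\ge C_0L^{3/2}/(6\sqrt n)$, a large $C_0$ gives $\rho(T_n,Y)\ge cu$.

**The canonical term under (P).** Take
$$h_{jk}(x,y)=\varepsilon_j(x)+\varepsilon_j(y)+\tfrac12H_n\pi_n^{-2/r}\psi_k(x)\psi_k(y).$$
Then $|g|_\infty=1$ and $\||h|_\infty\|_r\le2+H_n/2\le H_n$. On $\mathcal E$,
$$\sqrt L\,W\ge\frac{\sqrt L\,H_n\pi_n^{-2/r}N(N-1)}{4n^{3/2}}\ge c\kappa H_nL(L/n)^{3/2-2/r}.$$
Apply (5.5) and absorb $CL^{3/2}/\sqrt n$ as before. The larger of the two terms in (2.1) is at least $\varpi_n/2$, which completes the proof. ∎

*Proof of Corollary 2.4.* (i) The stated condition is equivalent to $\varpi_n\to0$, so it is sufficient. Suppose instead that $\varpi_n$ stays away from zero along a subsequence. The worst-case error is nondecreasing in $d$, because coordinates can be repeated. Where $\varpi_n>1$, decrease $d$ to the largest value with $\varpi_n\le1$. Then $d\to\infty$, the rate still stays away from zero, and Theorem 2.3 applies.

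(ii) Let $a<a_*$. The envelopes of $g$ and $h$ have $L^q$ and $L^r$ norms at most $Bd^{1/q}$ and $Bd^{1/r}$. Theorem 2.2 for the kernel $g(x)+g(y)$ gives $\varrho_n\to0$. If $r\le2$, then (5.4) gives $\sqrt L\,\mathbb E|R_n|_\infty\to0$.

For $r>2$ we use two known inequalities. The first step in the proof of [3, Theorem 5.1] gives
$$\mathbb E\Big|\sum_{i\ne l}f(X_i,X_l)\Big|_\infty\le CL\Big\{\mathbb E\max_j\sum_{i\ne l}f_j^2(X_i,X_l)\Big\}^{1/2}.$$
For independent nonnegative vectors $\xi_i$, [5, Lemma 9] gives
$$\mathbb E\max_j\sum_i\xi_{ij}\le C\Big\{\max_j\sum_i\mathbb E\xi_{ij}+L\,\mathbb E\max_{i,j}\xi_{ij}\Big\}.$$
Use the permutation representation from [13], and apply the second inequality to $\xi_{ij}=f_j^2(X_{2i-1},X_{2i})$. This yields
$$\mathbb E|R_n|_\infty\le CB\{Ln^{-1/2}+L^{3/2}(nd)^{1/r}n^{-1}\}=o(L^{-1/2}).$$
Theorem 2.1 now gives convergence.

Let $a>a_*$. Take a uniform sign $\varepsilon$ and, independently, iid symmetric variables $\psi_1,\dots,\psi_d\in\{0,\pm1\}$ with $\mathbb P(\psi_j\ne0)=\pi_n$. Let $h_j(x,y)$ be $\varepsilon(x)+\varepsilon(y)$ plus one of the following terms.

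| Added term | $\pi_n$ | Order of its contribution to $T_{nj}$ |
|---|---|---|
| $\pi_n^{-1/q}\{\psi_j(x)+\psi_j(y)\}$ | $1/(nd)$ | $(nd)^{1/q}n^{-1/2}$ |
| $\pi_n^{-2/r}\psi_j(x)\psi_j(y)$ | $1/(n\sqrt d)$ | $(n^2d)^{1/r}n^{-3/2}$ |
| $\pi_n^{-1/r}\{\psi_j(x)\varepsilon(y)+\varepsilon(x)\psi_j(y)\}$ | $1/(nd)$ | $(nd)^{1/r}n^{-1}$ |

Each kernel satisfies the assumptions and has $|Y|_\infty=O_{\mathbb P}(1)$. With probability bounded away from zero, some $j$ has exactly one nonzero value $\psi_j(X_i)$ in the first and third cases, or exactly two in the second. That coordinate has the contribution shown. In the third case we also use the central limit theorem for $\sum_l\varepsilon(X_l)$. Since $a>a_*$, at least one of the three contributions tends to infinity, so $\rho(T_n,Y)\not\to0$. ∎

### 5.3. Proof of results in Section 3

*Proof of Theorem 3.1.* **Step 1: reductions and smoothing.** We may assume $\epsilon\le1/2$. Divide both vectors coordinatewise by the standard deviations of $Y_0$. This does not increase $\mathsf d$, and the standard deviations $\sigma_j$ of $Y_1$ then lie in $[1-\epsilon,1+\epsilon]$.

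Replacing $Y_{1j}$ by $Y_{1j}/\sigma_j$ changes $\mathsf d$ by at most $\epsilon$. By (5.3), it changes $\rho$ by at most $C\epsilon L$. So, after doubling $\epsilon$, we may assume that both matrices have unit diagonal. Pass to orthants in dimension $2d$, which leaves $\mathsf d$ unchanged.

Put $D=\Sigma_1-\Sigma_0$ and $\Sigma=(1-t)\Sigma_0+t\Sigma_1$ for $t\in[0,1]$. The matrix $D$ has zero diagonal. Since $|v|_\Sigma$ lies between $|v|_{\Sigma_0}$ and $|v|_{\Sigma_1}$,
$$|v^\top Dv|\le\epsilon|v|_1\big(2|v|_\Sigma+\epsilon|v|_1\big)\qquad\text{for all }v.\tag{5.11}$$

We use the logistic smoothing of [8, 12]. Set $\beta=\sqrt L/\epsilon$ and
$$\mu_0(x)=\Big(1+\sum_je^{\beta x_j}\Big)^{-1},\qquad\mu_k(x)=e^{\beta x_k}\mu_0(x).$$
Then $\mu_0(x)=\mathbb P(x\le\eta)$, where $\eta_j=\beta^{-1}\log(E_j/E_0)$ for iid standard exponentials $E_0,\dots,E_{2d}$. The vector $\eta$ has a density, and $\mathbb E|\eta|_\infty\le CL/\beta$.

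Write $\Sigma=UU^\top$, where $U$ has unit rows $u_j$. Let $\gamma$ be standard Gaussian and independent of $\eta$, and define
$$F_t(x)=\mathbb E\mu_0(x+U\gamma)=\mathbb P(x+U\gamma\le\eta).$$
By (5.1), $|F_t(-y)-\mathbb P(U\gamma\le y)|\le CL^{3/2}/\beta=C\epsilon L$. Gaussian interpolation gives $\partial_tF_t=-\frac12\langle D,H\rangle$, where $H=-\nabla^2F_t(x)$. It therefore suffices to prove, for fixed $t$ and $x$, that
$$|\langle D,H\rangle|\le C\epsilon L\log(e/\epsilon).\tag{5.12}$$

**Step 2: the rows of the Hessian.** Evaluating the $\mu$'s at $x+U\gamma$, put
$$p_k=-\partial_kF_t=\beta\,\mathbb E\mu_0\mu_k>0,\qquad b_{jk}=-H_{jk}=2\beta^2\,\mathbb E\mu_0\mu_j\mu_k\ge0\quad(j\ne k).$$
We have
$$\sum_{j\ne k}b_{jk}\le2\beta p_k,\qquad p_k\le1,\qquad\sum_kp_k\le C\sqrt L.\tag{5.13}$$
The first bound uses $\sum_j\mu_j\le1$. The second holds because $\langle u_k,\gamma\rangle$ has density at most one. The third is (5.1), applied conditionally on $\eta$.

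Let $\phi(z)=\log p_k(x+Uz)\le0$. A Gaussian change of variables gives
$$\phi(z)+\tfrac12|z|^2=\log\mathbb E\big[\beta(\mu_0\mu_k)(x+U\gamma)\,e^{\langle z,\gamma\rangle}\big],$$
which is convex in $z$. Thus $0\ge\phi(0)+\langle\nabla\phi(0),z\rangle-|z|^2/2$ for all $z$. Taking $z=\nabla\phi(0)=p_k^{-1}\sum_jH_{jk}u_j$ gives $|\nabla\phi(0)|^2\le2\log(1/p_k)$. Therefore
$$\sum_k\Big|\sum_jH_{jk}u_j\Big|\le\sum_kp_k\sqrt{2\log(1/p_k)}\le CL.\tag{5.14}$$
For the last inequality, use (5.13) on the terms with $p_k>d^{-2}$, and bound each remaining term by $\sqrt{2p_k}$.

**Step 3: pairs of faces.** Let $\vartheta_{jk}\in[0,\pi]$ be the angle between $u_j$ and $u_k$. We claim that
$$\sum_{j\ne k}b_{jk}\,\vartheta_{jk}\sin\vartheta_{jk}\le CL.\tag{5.15}$$
The proof uses disjoint normal cones, an argument due to Nazarov [18] and applied to pairs of faces in [8, 9, 12].

Only pairs with $0<\vartheta_{jk}<\pi$ contribute. Condition on $\eta$, put $y=\eta-x$, and let $\mathcal K=\{z:Uz\le y\}$. Let $z_{jk}$ be the point of $\operatorname{span}(u_j,u_k)$ at which constraints $j$ and $k$ hold with equality. Let $\gamma^\perp$ be the projection of $\gamma$ orthogonal to this plane. Let $c_{jk}$ be the probability that $z_{jk}+\gamma^\perp$ satisfies all other constraints strictly.

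Write $\varphi_2$ for the standard Gaussian density on the plane. Conditioning on $\langle u_j,\gamma\rangle$ and $\langle u_k,\gamma\rangle$ in the definition of $F_t$ gives
$$b_{jk}=\partial_j\partial_kF_t=\frac{\mathbb E_\eta[\varphi_2(z_{jk})c_{jk}]}{\sin\vartheta_{jk}}.$$
Because $\eta$ has a density, the right side is continuous in $x$ and is unaffected by the use of strict inequalities. So the identity holds at every $x$.

Consider the points $z+v$, where $z\in\mathcal K$ has exactly the active constraints $j,k$, and $v$ lies in the cone generated by $u_j,u_k$. The nearest point of $\mathcal K$ to $z+v$ is $z$. Hence these sets are disjoint for different unordered pairs.

The part of the cone with $|v|\le L^{-1/2}$ has area $\vartheta_{jk}/(2L)$. If $|z_{jk}|\le3\sqrt L$, the set for the pair $j,k$ therefore has Gaussian measure at least $c\vartheta_{jk}\varphi_2(z_{jk})c_{jk}/L$. These measures sum to at most one. For all other pairs, $\varphi_2(z_{jk})\le d^{-9/2}$. Thus $\sum\vartheta_{jk}\varphi_2(z_{jk})c_{jk}\le CL$, and averaging over $\eta$ proves (5.15).

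**Step 4: reduction to a graph Laplacian.** Call a pair $j\ne k$ acute if $\vartheta_{jk}\le\pi/2$, and obtuse otherwise. Let $\Lambda$ be the symmetric matrix with entries $-b_{jk}$ on acute pairs, zero on obtuse pairs, and zero row sums. Since $D$ has zero diagonal,
$$\langle D,H\rangle=\langle D,\Lambda\rangle-\sum_{\text{obtuse}}b_{jk}D_{jk}.$$

Apply (5.11) to the sum of the $j$th and $k$th coordinate vectors. This gives $|D_{jk}|\le2\epsilon|u_j+u_k|+2\epsilon^2$. For an obtuse pair, $|u_j+u_k|\le\sqrt2\sin\vartheta_{jk}\le\vartheta_{jk}\sin\vartheta_{jk}$. By (5.13) and (5.15), the obtuse sum is at most $C\epsilon L+C\epsilon^2\beta\sqrt L\le C\epsilon L$ in absolute value.

Let $\Lambda_k$ be row $k$ of $\Lambda$. Then $|\Lambda_k|_\Sigma$ is the Euclidean length of
$$\sum_{j:\,(j,k)\text{ acute}}b_{jk}(u_k-u_j).$$
The component of this vector along $u_k$ is $\sum_{\text{acute}}b_{jk}(1-\cos\vartheta_{jk})$, and $1-\cos\vartheta\le\vartheta\sin\vartheta$ for acute angles. Its component orthogonal to $u_k$ equals that of
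$$\sum_jH_{jk}u_j+\sum_{j:\,(j,k)\text{ obtuse}}b_{jk}u_j.$$
The orthogonal component of $u_j$ has length $\sin\vartheta_{jk}$. Hence (5.14) and (5.15) give
$$\sum_k|\Lambda_k|_\Sigma\le CL.\tag{5.16}$$

**Step 5: a decomposition into squares.** Inequality (5.11) controls only quadratic expressions $v^\top Dv$. We therefore write $\Lambda$ as an integral of matrices $vv^\top$, in a way that preserves the cancellation in (5.16).

Let $P=\operatorname{diag}(p_k)$ and $A=P^{-1}\Lambda$. By (5.13), $A=2\beta(I-\Pi)$, where $\Pi$ is a stochastic matrix reversible with respect to $(p_k)$. For $\lambda>0$, put
$$\Pi_\lambda=\lambda(\lambda I+A)^{-1},\qquad V_\lambda=I-\Pi_\lambda=\lambda^{-1}\Pi_\lambda A.$$
The Neumann series shows that $\Pi_\lambda$ is a convex combination of powers of $\Pi$. So it is stochastic and preserves the measure $(p_k)$.

The matrix $A$ is self-adjoint and nonnegative for the inner product defined by $P$. Since $\int_0^\infty s^2(\lambda+s)^{-2}d\lambda=s$ for $s\ge0$, we have $A=\int_0^\infty V_\lambda^2\,d\lambda$. Also $PV_\lambda^2=V_\lambda^\top PV_\lambda$. Writing $v_{k,\lambda}$ for row $k$ of $V_\lambda$, we obtain
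$$\Lambda=\int_0^\infty\sum_kp_k\,v_{k,\lambda}v_{k,\lambda}^\top\,d\lambda.\tag{5.17}$$

The two expressions for $V_\lambda$ give
$$|v_{k,\lambda}|_1\le\min\{2,4\beta/\lambda\}.$$
In particular $|v_{k,\lambda}|_\Sigma\le2$. The second expression and the invariance of $(p_k)$ give
$$\sum_kp_k|v_{k,\lambda}|_\Sigma\le\frac1\lambda\sum_{k,l}p_k(\Pi_\lambda)_{kl}\frac{|\Lambda_l|_\Sigma}{p_l}=\frac1\lambda\sum_l|\Lambda_l|_\Sigma.$$
By (5.13) and (5.16), the left side is thus at most $C\min\{\sqrt L,L/\lambda\}$. Combining (5.11) with (5.17),
$$
\begin{aligned}
|\langle D,\Lambda\rangle|
&\le C\epsilon\int_0^\infty\Big(1\wedge\frac\beta\lambda\Big)\Big(\sqrt L\wedge\frac L\lambda\Big)d\lambda+C\epsilon^2\sqrt L\int_0^\infty\Big(1\wedge\frac\beta\lambda\Big)^2d\lambda\\
&\le C\epsilon L\Big(2+\log\frac\beta{\sqrt L}\Big)+C\epsilon^2\beta\sqrt L.
\end{aligned}
$$
Since $\beta=\sqrt L/\epsilon$, this proves (5.12). ∎

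*Proof of Theorem 3.2.* In case (P), take $K=1$. We may assume that $\varpi_n\log^{5/2}n$ is below a small constant depending on $K$. Let $g',\tau,Y'$ be as in the proof of Theorem 2.2. Write $\mathbb E^*$ and $\rho^*$ for expectation and distance given the data.

For vectors $z_1,\dots,z_n$, put
$$\mathcal S(z)=n^{-1/2}\sum_i\omega_i(z_i-\bar z).$$
Here $\omega_i=e_i$ for $T_n^\sharp$ and $T_n^\flat$. For $T_n^*$, $\omega_i$ is the number of times index $i$ is drawn. A function such as $g$ is identified with the list $(g(X_i))_i$. Define $R^\natural=T_n^\natural-\mathcal S(g')$.

Given the data, let $\widehat Y$ be centered Gaussian with the sample covariance of the $g'(X_i)$. This is also the conditional covariance of $\mathcal S(g')$. By Lemma 5.3, with probability at least $1-(nd)^{-K-1}$, the covariances of $\widehat Y$ and $Y'$ are within $\mathsf d$-distance
$$\epsilon=C_K\tau\sqrt{L\log^3n/n}\in[n^{-1/2},1/4].$$
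On this event the variances of $\widehat Y$ are at least $1/16$. Theorem 3.1, applied to $2Y'$ and $2\widehat Y$, gives $\rho^*(\widehat Y,Y')\le C_K\varpi_n\log^{5/2}n$.

On the same event,
$$\rho^*(T_n^\natural,\widehat Y)\le C\varpi_n+C\sqrt L\,\mathbb E^*|R^\natural|_\infty.$$
For Gaussian weights this follows from (5.3). For $T_n^*$ it follows from Lemma 5.1 and (5.2), applied to three blocks of the bootstrap sample. Together with (5.7), we obtain
$$\rho^B\le C_K\varpi_n\log^{5/2}n+C\sqrt L\,\mathbb E^*|R^\natural|_\infty.\tag{5.18}$$

To bound the last term, substitute $h(x,x')=\theta+g(x)+g(x')+f(x,x')$ into the linear part of each bootstrap. This gives
$$T_n^\natural=\mathcal S(g)+\mathcal S(y)+\mathcal Q.\tag{5.19}$$
For Gaussian weights, $y_i=(n-1)^{-1}\{\sum_{l\ne i}f(X_i,X_l)-g(X_i)\}$, and $\mathcal Q$ is zero for $T_n^\sharp$ and equals $T_n^\flat-T_n^\sharp$ for $T_n^\flat$. For $T_n^*$, $y_i=n^{-1}\sum_lf(X_i,X_l)$, and $\mathcal Q$ is the canonical part of $T_n^*$ under the empirical distribution.

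Lemma 5.2, applied conditionally, gives for $1\le s\le2$
$$
\begin{aligned}
\mathbb E^*|\mathcal S(z)|_\infty&\le CL^{1-1/s}n^{-1/2}\Big(\sum_i|z_i|_\infty^s\Big)^{1/s},\\
\mathbb E^*|\mathcal Q|_\infty&\le CL^{2-2/s}n^{-3/2}\Big(\sum_{i,l}|h(X_i,X_l)|_\infty^s\Big)^{1/s}.
\end{aligned}\tag{5.20}
$$
Here and below, diagonal terms $i=l$ are included only for $T_n^*$.

**Case (P).** We have $R^\natural=\mathcal S(g-g')+\mathcal S(y)+\mathcal Q$. Lemma 5.2, conditionally on $X_i$, gives $\||y_i|_\infty\|_r\le CH_n(L/n)^{1-1/r}$. Apply (5.20) with $s=2$ and (5.8) to the first term, and with $s=r$ to the other two. This yields $\sqrt L\,\mathbb E|R^\natural|_\infty\le C\varpi_n$. The event on which (5.18) may fail has probability at most $\varpi_n$. Taking expectations proves (i).

**Cases (E) and (B).** Under (B), put $h'=h$ and $h''=0$. Each bootstrap is linear in the kernel. Applying (5.19) to $h'$ gives
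$$R^\natural=\mathcal S(y')+\mathcal Q'+T_n^\natural(h''),$$
where $y',\mathcal Q'$ are formed from $h'$. By Hoeffding's inequality, conditionally on $X_i$, we have $\max_i|y_i'|_\infty\le C_K\tau\sqrt{\log(nd)/n}$ with probability at least $1-(nd)^{-K-1}$. Then (5.20) with $s=2$, and $\log(nd)\le2L\log n$, give
$$\sqrt L\,\mathbb E^*|\mathcal S(y')+\mathcal Q'|_\infty\le C_K\varpi_n\sqrt{\log n}.$$

Under (E), the definitions of the bootstraps give
$$|T_n^\natural(h'')|_\infty\le Cn^{-1/2}\max_i(1+|\omega_i|)^2\,\max_j\frac1n\sum_{i,l}|h_j''(X_i,X_l)|.$$
The weights have uniformly bounded $\psi_1$ norms, so $\mathbb E^*\max_i(1+|\omega_i|)^2\le C\log^2n$. The diagonal average satisfies the same exponential moment bound as $\Xi_j$ in (5.9), by Jensen's inequality. Hence the last maximum is at most $C_KB_n\log(nd)$ with probability at least $1-(nd)^{-K-1}$. On this event
$$\sqrt L\,\mathbb E^*|T_n^\natural(h'')|_\infty\le C_K\varpi_n\log^2n.$$
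Substituting these bounds into (5.18) proves (ii). ∎

*Proof of Theorem 3.3.* Keep $m,\kappa,\pi_n,A,u$ from the proof of Theorem 2.3. Replace $\chi$ by $m$ independent variables $\chi_1,\dots,\chi_m$. Use the additive kernel generated by
$$g_{jkl}=\varepsilon_j+A\chi_l\varepsilon_k',\qquad 1\le j,l\le m,\quad0\le k\le m,\quad\varepsilon_0'=0.$$
Under $P_0$, every $\chi_l$ is Bernoulli$(\pi_n)$. Under $P_l$, we set $\chi_l=0$ and change nothing else. All these distributions satisfy the assumptions. Let $Q_l$ be the law of $T_n$ under $P_l$.

Fix $l\ge1$, and consider the maximum over coordinates with third index $l$. Its additional term $W$ is zero under $P_l$. Under $P_0$, the event $\mathcal E$ shows that $\sqrt L\,W\ge\kappa u/2$ with probability at least $1/2$. By (5.2) and (5.5), for large $C_0$,
$$\rho(Q_0,Q_l)\ge c\kappa u-CL^{3/2}/\sqrt n\ge2s,$$
where $s=c'\varpi_n$ for an absolute constant $c'>0$.

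The likelihood ratio of $P_l^n$ with respect to $P_0^n$ is
$$(1-\pi_n)^{-n}\,\mathbf 1\{\chi_l(X_i)=0\text{ for all }i\}.$$
These $m$ ratios are independent under $P_0^n$, so their average has variance at most $e^{2\kappa L}/m\le d^{-1/8}$. Thus the mixture $m^{-1}\sum_lP_l^n$ is within total variation distance $1/4$ of $P_0^n$.

If $P_0^n\{\rho(\widehat Q,Q_0)\ge s\}\ge1/3$, we are done. Otherwise, for some $l\ge1$,
$$P_l^n\{\rho(\widehat Q,Q_0)<s\}>\tfrac23-\tfrac14>\tfrac13.$$
On this event $\rho(\widehat Q,Q_l)\ge s$. ∎

### 5.4. Proof of results in Section 4

*Proof of Corollary 4.1.* Put $s=C\varpi_n\log^{5/2}n$. By Theorems 2.2 and 3.2, $\rho^*(T_n^\natural,Y)\le s$ with probability at least $1-(nd)^{-1}$. On this event, $\hat a(\alpha)$ lies between the quantiles of $|Y|_\infty$ of orders $\alpha-s$ and $\alpha+s$. Quantiles of orders outside $(0,1)$ are read as $\mp\infty$. Since $|Y|_\infty$ has no atoms, the coverage error is at most $s+\rho(T_n,Y)+(nd)^{-1}\le Cs$. ∎

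## References

[1] Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* 334.

[2] Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. *Bernoulli* 13.

[3] Chen, X. (2018). Gaussian and bootstrap approximations for high-dimensional U-statistics and their applications. *Ann. Statist.* 46. arXiv:1610.00032.

[4] Chen, X. and Kato, K. (2019). Randomized incomplete U-statistics in high dimensions. *Ann. Statist.* 47.

[5] Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* 162.

[6] Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45.

[7] Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50.

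[8] Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

[9] Fang, X., Koike, Y., Liu, S.-H. and Zhao, Y.-K. (2023). High-dimensional central limit theorems by Stein's method in the degenerate case. Preprint.

[10] Friedrich, K. O. (1989). A Berry–Esseen bound for functions of independent random variables. *Ann. Statist.* 17.

[11] Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

[12] He, H. and Cheng, G. (2026). The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.

[13] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

[14] Imai, S. and Koike, Y. (2025). Gaussian approximation for high-dimensional U-statistics with size-dependent kernels. arXiv:2504.10866.

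[15] Kock, A. B. and Preinerstorfer, D. (2024). A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. *Statist. Probab. Lett.* 211.

[16] Koroljuk, V. S. and Borovskich, Yu. V. (1994). *Theory of U-Statistics.* Kluwer.

[17] Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

[18] Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. *Lecture Notes in Math.* 1807.

[19] Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22.

[20] Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61.
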